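\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\bo}{\mathbf o}
\newcommand{\ff}{\mathbf f}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\title{The critical window for stacked triangulations}
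\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubetzky and Peled showed that the Linial--Meshulam complex $\cY_d(n,p)$ acquires stacked contractions of its $d$-simplices at $p\sim(\alpha_dn)^{-1/d}$, where $\alpha_d=(d+1)^{d+1}/d^d$. This is also the threshold for $K_{d+2}^{d+1}$-bootstrap percolation.

We determine the critical window for every $d\ge2$. It has a Gaussian profile with an explicit width, and its center is a polynomial in $n^{-1/d}$. When faces arrive one by one, a single face raises the fraction of simplices with a stacked contraction from $(1+o(1))((d+1)n)^{-1/d}$ to $1$. The proof uses a switching argument to extrapolate from the subcritical regime through the critical point.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{stacked triangulation} of a $d$-simplex is built by repeatedly placing a new vertex inside a $d$-face and coning over the boundary of that face. A complex $Y$ on $[n]$ admits a \emph{stacked contraction} of $\bo=\{1,\dots,d+1\}$ if the vertices of some stacked triangulation can be labeled, possibly with repetitions, so that the outer ones form $\bo$ and every $d$-face belongs to $Y$. In the Linial--Meshulam complex $\cY_d(n,p)$~\cite{LM}, each $d$-face is present independently with probability $p$. This paper concerns the following problem of Lubetzky and Peled.

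\begin{question}[{\cite[Questions 1.2--1.4]{LP}}]
For which $p$ does $\cY_d(n,p)$ admit a stacked contraction of $\bo$ with probability $\frac12+o(1)$? How many labels does the contraction need, and can they be distinct? If faces arrive one at a time, does the transition take a single step?
\end{question}

There is an equivalent formulation by bootstrap percolation~\cite{Bol}. Call the $(d+1)$-subsets of $[n]$ \emph{faces} and the $(d+2)$-subsets \emph{cells}. Infect the faces of $Y$, and keep infecting any face that is the only uninfected facet of some cell. The final set $\cl Y$ consists of the faces that have a stacked contraction in $Y$. We say that $Y$ \emph{percolates} if $\cl Y$ contains all $M=\binom n{d+1}$ faces.

Let $\alpha_d=(d+1)^{d+1}/d^d$. The main theorem of~\cite{LP} places the transition between $(1-1/\log n)(\alpha_dn)^{-1/d}$ and $(1+n^{-\delta_d})(\alpha_dn)^{-1/d}$, for a small $\delta_d>0$. Our main result gives its exact width and shape. Put
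\[
\sigma_n=((d+1)n)^{-1/(2d)}\,M^{-1/2}.
\]

\begin{maintheorem}\label{thm:1}
Fix $d\ge2$. There are constants $c_j=c_j(d)$, with
\begin{equation}\label{eq:c2}
c_1=\alpha_d^{-1/d},\qquad c_2=\frac{2d+1}{2d^2}\,\alpha_d^{-2/d}-\frac14\mathbf 1_{\{d=2\}},
\end{equation}
such that the following holds for $p_c=\sum_{j=1}^{d(d+1)/2}c_jn^{-j/d}$. Let $y\in\mathbb R$ be fixed and $Y\sim\cY_d(n,p_c+y\sigma_n)$. Then the probability that $Y$ admits a stacked contraction of $\bo$, and the probability that it admits one for every face, both converge to $(2\pi)^{-1/2}\int_{-\infty}^ye^{-z^2/2}\,dz$.
\end{maintheorem}

For $d=2$ this reads $p_c=\frac2{\sqrt{27n}}-\frac{17}{108n}+c_3n^{-3/2}$ and $\sigma_n\sim12^{1/4}n^{-7/4}$. The coefficients $c_j$ with $j\ge3$ are obtained as limits, and we do not evaluate them.

The width can be guessed as follows. Let $N=Mn^{-1/d}$ and $p=\gamma n^{-1/d}$, and pretend that the first $xN$ infected faces are placed at random. They infect about $x^{d+1}N$ faces, so the process continues while $\gamma+x^{d+1}>x$. This condition is hardest to meet at $x=(d+1)^{-1/d}$. If the numbers of initial and of newly infected faces have Poisson fluctuations, their total variance there is $xN=(M\sigma_n)^2$. Fixing the number of initial faces leaves the variance $x^{d+1}N=\gamma N/d$. The next theorem confirms this.

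\begin{maintheorem}\label{thm:2}
Fix $d\ge2$ and order the faces uniformly at random. Let $\hat X(t)$ be the fraction of faces with a stacked contraction using the first $t$ of them, and let $\tau=\min\{t:\hat X(t)=1\}$. Then $n^{1/d}\hat X(\tau-1)\to(d+1)^{-1/d}$ in probability, and
\[
\frac{\tau-Mp_c}{\sqrt{Mp_c/d}}\Longrightarrow\cN(0,1).
\]
\end{maintheorem}

Since $\sigma_n=o(p_c/n)$, the following corollary covers the whole window, as well as a range of $p$ where contractions exist with high probability.

\begin{maincorollary}\label{cor:3}
Let $p\le(1+o(1/n))p_c$. With high probability, every stacked contraction of $\bo$ in $\cY_d(n,p)$ uses $(1-o(1))n$ different labels, and repeats some label.
\end{maincorollary}

First and second moments control contractions with $n^{\epsilon}$ labels, so by Corollary~\ref{cor:3} they stop far short of the window. We use them at a small polynomial distance below $p_c$. The main step is to show that, near criticality, the time needed to infect $xN$ faces is a random \emph{polynomial of bounded degree} in $x$, up to an error smaller than the window. Finitely many subcritical values determine this polynomial, and its maximum is the critical time. To obtain it, we cut a path along which the infection travels and exchange its tail with the tail of a path started at a uniformly random face. This switching preserves the law of $Y$, and shows that the infection forgets its origin.

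\subsection{Related works}
\subsubsection{Random simplicial complexes}
Kahle and Pittel~\cite{KP} described the critical window for the vanishing of cohomology. That transition is governed by local obstructions, and its profile is not Gaussian. Kor\'andi, Peled and Sudakov~\cite{KPS} used a growth process to bound the threshold for simple connectivity of $\cY_2(n,p)$.

\subsubsection{Bootstrap percolation}
Balogh, Bollob\'as and Morris~\cite{BBM} began the study of thresholds in graph bootstrap percolation; see~\cite{KMNPPZ} for recent work, and~\cite{MN} for a hypergraph model with random infection rules. Bartha, Kolesnik, Kronenberg and Peled~\cite{BKKP} found the first-order threshold for $K_r$-percolation, $r\ge5$. They show that a witness with $a$ excess edges is within $O(a)$ modifications of a tree. Lemma~\ref{lem:core} is a statement of this kind, as is \cite[Theorem 3.5]{LP}. For $K_{d+2}^{d+1}$ we know of no earlier improvement on~\cite{LP}.

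The heuristic above follows Janson, \L uczak, Turova and Vallier~\cite{JLTV}, who proved a Gaussian window for $r$-neighbor bootstrap percolation on $\mathcal G(n,p)$. There each step reveals independent edges, whereas our dynamics are deterministic given $Y$. Our proof also draws on the ideas of Kesten's pattern theorem~\cite{Ke} and of concentration by exchangeable pairs~\cite{Ch}.

\subsection{Open problems}
\begin{question}
How far above $p_c$ does a stacked triangulation of $\bo$ with distinct labels appear?
\end{question}
\begin{question}
Are the fluctuations of $M\hat X(\tau-1)$ of order $N^{2/3}$?
\end{question}

Section~\ref{sec:prel} contains the combinatorial tools, and Section~\ref{sec:sub} treats the subcritical regime. Section~\ref{sec:local} gives local estimates near criticality, which Section~\ref{sec:poly} uses to construct the polynomial. Section~\ref{sec:super} shows that a large cascade never stops. The main results are deduced in Section~\ref{sec:proofs}, and $c_2$ is computed in the appendix.

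\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
A cell is \emph{full} in $A$ if all its facets are in $A$. If exactly one facet is missing, the cell \emph{derives} it, and $\cT A$ is obtained from $A$ by adding all such faces. We write $A+f$ for $A\cup\{f\}$. Set
\[
q=n^{-1/d},\qquad N=Mq,\qquad\gamma_c=\alpha_d^{-1/d},\qquad x_c=(d+1)^{-1/d},
\]
and couple the complexes $Y_\gamma\sim\cY_d(n,\gamma q)$ through independent uniform arrival times.

The constants $C,c>0$ depend only on $d$ and may change from line to line. We fix $\epsilon>0$ small in terms of them, take any sequence $\delta\asymp n^{-\epsilon}$, and put
\[
s=\lceil\delta^{-3}\rceil,\qquad m=\lceil\log^2n\rceil,\qquad\ell=\lceil\log^3n\rceil,\qquad r=\lceil\log^4n\rceil.
\]
Constants in $O(\cdot)$ may depend on $\epsilon$ and on other fixed parameters. The letter $L$ denotes a deterministic quantity $n^{o(1)}$, which may also change. We write \emph{whp} for probability $1-o(1)$ and \emph{wvhp} for probability $1-n^{-\omega(1)}$.

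\subsection{Pedigrees}
Following~\cite{LP}, a \emph{pedigree} records how a face, its \emph{root}, gets infected. Starting at the root, each face reached is either declared a \emph{leaf} or is assigned a cell that derives it, whose other facets are then reached. The resulting digraph must be acyclic. The pedigree is \emph{in $Y$} if its leaves are, and its \emph{size} is its number of labels outside the root. It is \emph{proper} if every cell brings a new label; it is then a $(d+1)$-ary tree.

Let $\mathsf C_d(v)\le\alpha_d^v$ be the number of such trees with $v$ internal nodes. Recall (see~\cite[\S2.2]{LP}) that $x(\gamma)=\sum_v\mathsf C_d(v)\gamma^{dv+1}$, for $0\le\gamma\le\gamma_c$, is the inverse of $\Gamma(x)=x-x^{d+1}$ on $[0,x_c]$. Hence $x_c-x(\gamma)\asymp\sqrt{\gamma_c-\gamma}$, and $x'(\gamma)=\sum_{i\ge0}\lambda^i$ for $\lambda=(d+1)x(\gamma)^d$. The term $\lambda^i$ accounts for trees with a marked leaf at depth $i$. The expected number of proper pedigrees of a face in $Y_\gamma$ is at most $qx(\gamma)\le qx_c$, and
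\begin{equation}\label{eq:crit}
(d+1)\,n\,(qx_c)^d=1.
\end{equation}

\subsection{Webs}
\begin{definition}
A \emph{web} over $V\subseteq[n]$ is a sequence of distinct cells, none inside $V$, each having a facet that is inside $V$ or belongs to an earlier cell. Their facets not inside $V$ are the \emph{outer} faces. A web comes with a \emph{base} $F$: a set of outer faces such that all outer faces can be infected from $F\cup\binom V{d+1}$ using only cells of the web. If there are $v$ labels outside $V$, the \emph{excess} is $a=|F|-dv$. An outer face is \emph{loose} if it lies in only one cell and is not in $F$.

A cell $f+z$ in which the label $z\notin V$ first appears is a \emph{birth}. It is \emph{attached} at $f$, its other $d+1$ facets are its \emph{own} faces, and the births attached at these are its \emph{children}. Thus the births form a forest.
\end{definition}

\begin{lemma}\label{lem:core}
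Every web has $a\ge0$, and has a set $V^*$ of at most $Ca$ labels, its \emph{core}, that contains every cell which is not a birth.
\end{lemma}

\begin{proof}
Add the cells one by one, and follow the rank over $\mathbb R$ of the boundaries of the faces seen so far, ignoring the coordinates indexed by $d$-subsets of $V$. Since $\partial\partial=0$, the final rank is at most $|F|$. The birth of $z$ raises the rank by at least $d$, because on the $d$-sets containing $z$ its own faces give the boundary matrix of the facets of a $d$-simplex.

Call a pair of labels, not inside $V$, \emph{extra} if it first appears in a cell that is not a birth. Such a cell has at most $d+1$ new pairs. As $d\ge2$, it has a new $d$-set and so raises the rank. Hence $a\ge0$ and there are at most $(d+1)a$ extra pairs.

Let $V^*$ consist of the labels in extra pairs and all labels in the births of these. Let $z$ be the youngest label of a cell that is not a birth. Each other label of the cell lies in the birth of $z$ or forms an extra pair with $z$, and the second case occurs at least once. So the cell lies inside $V^*$.
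\end{proof}

Two consequences will be used often. An outer face not inside $V^*$ is an own face of some birth, and all other cells containing it are children of that birth. Moreover, at most $Ca$ own faces lie inside $V^*$.

A \emph{cluster} is a tuple of $O(1)$ pedigrees, with at most $s^2$ labels in all, whose union is connected through common faces. We view it as a web over one of its leaves, whose base consists of the other leaves. It then has $v+d+1$ labels and $dv+a+1$ leaves. When counting, we identify a pedigree with its root and its set of leaves.

\begin{lemma}\label{lem:count}
There are at most $M(\alpha_dn)^vs^{C(a+k)}$ clusters with $k$ distinct roots and given $v,a$. Each has at most $2^{C(a+k)}$ distinct members. If $a=0$ then all members are proper, and any two of them that share a face intersect in a common sub-pedigree.
\end{lemma}

\begin{proof}
Let $E$ be the set of own faces at which no birth is attached. Keeping one child at every other own face splits the births into, say, $e$ trees, each $(d+1)$-ary, and $|E|=dv+e$. A face of $E\setminus F$ is a root or lies inside $V^*$. Therefore
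\[
e+|F\setminus E|=a+|E\setminus F|\le C(a+k).
\]
Call an outer face \emph{regular} if it is neither a root nor inside $V^*$, and it lies either in $F$ and in one cell, or outside $F$ and in exactly two cells. By the display, at most $C(a+k)$ own faces or leaves are irregular, and cutting the forest at irregular faces leaves at most $C(a+k)$ pieces.

There are at most $M(\alpha_dn)^vs^{C(a+k)}$ ways to choose $V$, the trees, their attachments, $F$, the roots and the irregular own faces. A member that uses one cell at a regular face uses all cells at that face. It is thus determined by its root, the pieces it uses and its irregular leaves. This gives the first two claims.

If $a=0$, the incidence graph of faces and cells is a tree. No member derives a leaf of another, since dropping that leaf would make the excess negative. Any way of infecting the non-leaves matches them perfectly with the cells, and a forest has at most one perfect matching. So all members derive a given face by the same cell, which gives the last claim.
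\end{proof}

In particular, for $\gamma\le\gamma_c$ the expected number of these clusters in $Y_\gamma$ is at most
\begin{equation}\label{eq:cluster}
N(\gamma/\gamma_c)^{dv}s^{Ck}(s^Cq)^a.
\end{equation}

\section{The subcritical regime}\label{sec:sub}

The aim of this section is to find the size of $\cl{Y_\gamma}$ at distance about $\delta^2$ from criticality.

\begin{theorem}\label{thm:sub}
There are random variables $W=W_n\Rightarrow\cN(0,x_c)$ and a polynomial $\xi_\delta$, whose coefficients depend on $\delta$ but not on $n$, with the following properties. For any $\gamma=\gamma(n)\in[\gamma_c-2\delta^2,\gamma_c-\delta^2]$,
\[
|\cl{Y_\gamma}|/N=\xi_\delta(\gamma,q)+x'(\gamma)\,(W+o_{\P}(1))/\sqrt N,
\]
and $|\xi_\delta(\gamma,z)-x(\gamma)|\le s^C|z|+e^{-c/\delta}$ for all complex $|z|\le s^{-C}$.
\end{theorem}

\begin{lemma}\label{lem:sub}
For $\gamma$ in this range:
\begin{enumerate}[(i)]
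\item Wvhp, for every face $f$, all pedigrees in $Y_\gamma+f$ have size at most $s$.
\item Whp no face is a leaf of pedigrees in $Y_\gamma$ with $\sqrt N$ different roots.
\item Let $b_i$ be the number of faces infected in round $i$ from $\cl{Y_\gamma}+f$, averaged over $f$. Whp $b_i=1+O(i\delta)$ for all $1\le i\le\ell+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in~\cite{AL,LP}, a minimal pedigree of size more than $s$ has size at most $(d+1)s+1$. Since $(\gamma/\gamma_c)^{ds}\le e^{-c/\delta}$, item (i) follows from~\eqref{eq:cluster}. The expected number of triples of pedigrees of size at most $s$ with a common leaf is at most $Ns^C=o(N^{3/2})$, which gives (ii).

For (iii), every face infected from $\cl{Y_\gamma}+f$ has a pedigree with the leaf $f$. If it has only one pedigree in $Y_\gamma+f$, a proper one with $f\notin Y_\gamma$ at depth $i$, then it is infected in round $i$. Count the proper pedigrees of size at most $s$ with a marked leaf at depth $i$ and all other leaves in $Y_\gamma$. On the event in (i), this count differs from $Mb_i$ by a variable of mean at most $Mqs^C$, by Lemma~\ref{lem:count}. The count has mean $M(\lambda^i+O(s^2/n))$ and variance at most $Ns^Cq^{-2}$. Since $\lambda=1-O(\delta)$, the claim follows.
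\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
For each root, apply inclusion--exclusion to its pedigrees of size at most $s$. Let $a_0=2d(d+2)$, and let $j_0$ bound the number of distinct members of a cluster with one root and excess at most $a_0$. By~\eqref{eq:cluster}, whp $Y_\gamma$ contains no such cluster with at most $j_0+1$ members and excess above $a_0$. On this event each root has at most $j_0$ pedigrees of size at most $s$. So whp
\[
|\cl{Y_\gamma}|=Z(\gamma)+Z'(\gamma),
\]
where $Z$ counts the proper pedigrees of size at most $s$, and $Z'$ is a signed count of clusters with one root and $1\le a\le a_0$. We define
\[
\xi_\delta(\gamma,q)=\frac{\E[Z+Z']}N=\sum_{a\le a_0}\ \sum_{v\le j_0s}c_{a,v}\,q^a\gamma^{dv+a+1}\prod_{i=1}^v\big(1-(d+i)q^d\big).
\]
The numbers $c_{a,v}$ do not depend on $n$, and $|c_{a,v}|\le\alpha_d^vs^C$. Also $c_{0,v}=\mathsf C_d(v)\mathbf 1_{\{v\le s\}}$. This proves the bound on $\xi_\delta$.

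Only clusters with a common leaf are correlated, so $\operatorname{Var}Z'\le Nqs^C$. Likewise, pairs of proper pedigrees whose union has positive excess contribute at most $Nqs^C$ to a covariance. Any other correlated pair consists of a common sub-pedigree and two trees with a marked leaf. Hence, for $\gamma_c/2\le\gamma'\le\gamma\le\gamma_c-\delta^2$,
\[
\operatorname{Cov}(Z(\gamma'),Z(\gamma))=(1+o(1))\,N\,x(\gamma')\,x'(\gamma')\,x'(\gamma).
\]
Thus $W(\gamma)=(Z(\gamma)-\E Z(\gamma))/(x'(\gamma)\sqrt N)$ satisfies
\begin{equation}\label{eq:BM}
\E\big(W(\gamma)-W(\gamma')\big)^2=x(\gamma)-x(\gamma')+o(1).
\end{equation}
Put $W=W(\gamma_c-\delta^2)$. It remains to identify its limit.

Fix $\gamma'<\gamma_c$. By the same computation, the pedigrees of size above $v_0$ contribute at most $o_{v_0}(1)N$ to the variance of $Z(\gamma')$. Every cumulant of the number of the other pedigrees is $O(N)$, since it is a sum over boundedly many types of clusters, all with $a\ge0$. Hence $W(\gamma')\Rightarrow\cN(0,x(\gamma'))$. Now let $\gamma'\uparrow\gamma_c$ and use~\eqref{eq:BM}.
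\end{proof}

\section{Local structure near criticality}\label{sec:local}

Let $\gamma_0=\gamma_c-2\delta^2$, $p_0=\gamma_0q$, $Y^0=Y_{\gamma_0}$ and $A_0=\cl{Y^0}$. We generate the later faces by independent uniform \emph{draws}, with repetitions allowed. They arrive as a Poisson process of rate $M$ in the time $-\log(1-\gamma q)$.

Given $A_t$, put $Q_t=\cT A_t\setminus A_t$. If $Q_t\ne\emptyset$, perform a \emph{round} by setting $A_{t+1}=\cT A_t$. Otherwise add the next draw to $A_t$. Choose $C_1=C_1(d)$ with $x(\gamma_0)+C_1\delta\ge x_c+2\delta$, and stop at
\[
T=\min\Big\{t:\ |Q_t|\ge\delta^3N\ \text{ or }\ \sum_{j<t}\max(1,|Q_j|)\ge C_1\delta N\Big\}.
\]
At time $T$ this sum is at most $2C_1\delta N$. For a set $G$ of $O(1)$ faces, let $B(G)=\cT^r(A_T\cup G)$.

Faces of $A_0$ and cells full in $A_0$ are \emph{cold}, and all others are \emph{hot}. A hot cell has at least two hot facets; if it has three or more, it is a \emph{junction}. A \emph{chain} in $B$ is a sequence of at most $2r$ distinct hot cells, full in $B$, in which consecutive cells share a hot face and these faces are distinct. It joins each facet of its first cell to each facet of its last. Two faces are \emph{near} in $B$ if they are equal or joined by a concatenation of $O(1)$ chains. Our statements hold for any fixed choice of these $O(1)$ bounds.

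\begin{definition}
A \emph{wire} is a sequence of faces $f_0,\dots,f_{d+1}$ whose consecutive unions are cells, with $f_0\cap f_{d+1}=\emptyset$. Equivalently, $f_i=\{z_{i+1},\dots,z_{i+d+1}\}$ for distinct labels $z_1,\dots,z_{2d+2}$. Its \emph{ends} are the \emph{entrance} $f_0$ and the \emph{exit} $f_{d+1}$, and all other facets of its cells are \emph{inner}. The $d(d+1)$ facets other than the $f_i$ form its \emph{body}. A wire is \emph{insulated} in $B$ if no other cell containing an inner face has at least $d+1$ facets in $B$.
\end{definition}

\begin{definition}
A \emph{path} in $B$ is a sequence of distinct hot faces whose consecutive unions are distinct cells full in $B$. The other facets of these cells are its \emph{side faces}. A \emph{system} consists of one path, or of two paths of equal length with no common term or cell. We cut it into consecutive \emph{blocks} of $2(d+1)$ steps.

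A block is \emph{eligible} if each path runs through two consecutive wires in it, and the second wires of different paths have disjoint labels. These second wires are \emph{the wires of the block}, and $U$ denotes their set of labels. The faces inside $U$, other than the ends of these wires, are \emph{mixed}. An eligible block is \emph{quiet} in $B$ if
\begin{enumerate}[(Q1)]
\item every face of $B$ inside $U$ belongs to one of its wires, and
\item for each mixed $h$ and each $z\notin U$, fewer than $d$ of the facets of $h+z$ that contain $z$ lie in $B$.
\end{enumerate}
\end{definition}

In a quiet block, a cell that contains a mixed face and has at least $d+1$ facets in $B$ is a cell of one of the wires. In particular the wires are insulated.

Finally, a face is \emph{idle} in $A$ if it lies in no cell with at least $d+1$ facets in $A$. A \emph{double wire} is a concatenation of two wires on $3(d+1)$ distinct labels. It is \emph{addable} if its body is disjoint from $A_T$, and all body faces are idle once the body is added to $A_T$.

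Our goal in this section is the following theorem, in which $\ff=(f_1,\dots,f_k)$ and $0\le k=O(1)$.

\begin{theorem}\label{thm:local}
Items (a), (b) and (d) below hold wvhp, for all $G$ at once, and so does the bound in (c).
\begin{enumerate}[(a)]
\item In every system of length at most $\ell$ in $B(G)$, every stretch of $\lfloor\ell/3\rfloor$ steps contains a quiet block whose bodies lie in $Y^0$ and whose label set is disjoint from those of all other eligible blocks.
\item At most $Lq^{-k}$ tuples $(\ff,g_1,g_2,g_3)$ have all their entries near $G$ in $B(G\cup\ff)$.
\item Consider the tuples $(u,\ff,g,w)$ in which the wire $w$ is an insulated path in $B(\ff)$ with body in $Y^0$, and $\ff$, $g$ and both ends of $w$ are near $u$ through chains that avoid the cells of $w$. Their expected number is at most $Lq^{-k-2}$.
\item For all disjoint faces $e,g\notin A_T$, at least $cn^{d+1}$ double wires from $e$ to $g$ are addable.
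\end{enumerate}
\end{theorem}

\subsection{Diagrams}
Order $B(G)$ by time of infection. For each face that did not enter through $Y^0$, a draw or $G$, fix a cell that derives it from earlier faces. A \emph{stage} is an initial segment $B\supseteq A_0$ of such an order. We work on the event of Lemma~\ref{lem:sub}(i) for $\gamma_0$.

Let $|V|\le s^2$, and let $\cH$ be a set of at most $\log^{20}n$ faces inside $V$. A \emph{diagram} over $(V,\cH)$ consists of:
\begin{itemize}
\item a sequence $\Sigma$ of at most $\log^{20}n$ cells not inside $V$, each containing a face of $\cH$ or an outer face of an earlier cell;
\item a set $S$ of hot outer faces, the \emph{sources}, which together with the cold outer faces forms a base;
\item a list of marked facets of cells in $\Sigma$.
\end{itemize}
We complete it to a web by recursively appending the cells that derive its cold outer faces. This web has a base $F\cup S$ with $F\subseteq Y^0$, and the excess and loose faces of the diagram are those of the web. The \emph{complexity} of the diagram is the total number of sources, marks, loose faces and cold cells in $\Sigma$.

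\begin{lemma}\label{lem:diagram}
Fix $(V,\cH)$. The sum of $p_0^{|F|}q^{|S|}$ over all triples $(F,S,\mathrm{marks})$ that can arise from diagrams of excess $a$ and complexity at most $\kappa$ is at most $(\log n)^{C\kappa}(s^Cq)^a$.
\end{lemma}

\begin{proof}
Call the births in $\Sigma$ primary, let $v_1$ be their number, and call the other births secondary. A secondary birth was appended in order to derive an existing face, so it is attached at that face. Let $D$ be the set of faces that lie in $F$ or carry a secondary birth, and are not own faces of secondary births. The secondary births form one $(d+1)$-ary tree, possibly trivial, at each face of $D$. The set $F$ consists of the leaves of these trees, except for some $j\le Ca$ leaves inside $V^*$. Hence
\begin{equation}\label{eq:D}
|D|+|S|-j=dv_1+a.
\end{equation}

Let $E$ be the set of own faces of primary births at which no primary birth is attached, so $|E|\ge dv_1$. A face of $E\setminus D$ is a source, is loose, or lies inside $V^*$. With~\eqref{eq:D} this gives $|E\triangle D|\le C(\kappa+a)$. A primary birth with no primary child is cold or has a hot own face, and such a face lies in $E\setminus D$. So the primary forest is a union of at most $C(\kappa+a)$ unbranched sequences of births.

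We now count, treating labels as symbols until the end. Specifying $V^*$ and the $j$ omitted leaves costs $s^{Ca}$. Every facet of $\Sigma$ that we need to name, and every face of $D$, lies in $\cH$, lies in a primary birth, or lies inside $V^*$. So the starts and lengths of the sequences, the set $E\triangle D$, the sources and the marks cost at most
\[
(a+\log n)^{C(\kappa+a)}\le(\log n)^{C'\kappa}s^{C'a}.
\]
Here we used $a^\kappa\le\kappa^\kappa e^a$ and $a\le s^C$; we only use the lemma with $\kappa\le\log^{21}n$. Each primary birth then has at most $(d+1)n$ choices.

Summing over the secondary trees gives a weight of at most $(qx_c)^{|D|}p_0^{-j}q^{|S|}$. By~\eqref{eq:D} this is at most $(qx_c)^{dv_1}q^aC^{\kappa+a}$. By~\eqref{eq:crit}, the factors that depend on $v_1$ cancel.
\end{proof}

We next bound the probability that the sources are infected. A wire is \emph{fresh} if its body lies in $Y^0$ and, for some $1\le t\le T$, its entrance lies in $A_t\setminus A_{t-1}$ while its body faces are idle in $A_{t-1}$. Given $F$, we call some faces \emph{paid} if each of them is drawn before time $T$ or is the exit of a fresh wire, where the bodies of these wires are disjoint from each other and from $F$.

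\begin{lemma}\label{lem:paid}
The probability that $F\subseteq Y^0$ and that $j$ given faces are paid is at most $p_0^{|F|}(Cj\delta q)^j$.
\end{lemma}

\begin{proof}
Decide which of the faces are draws. Each of these costs $2C_1\delta q$. Condition on all draws, and fix the order in which the wires are entered.

Delete the body of the last wire from $Y^0$. Until that wire is entered, the process changes only by the absence of faces of this body. In particular, the other wires stay fresh. Given the new configuration, there are at most $2C_1\delta N$ choices for the entrance, and $((d+1)!)^2$ wires with given ends. Restoring the body multiplies the probability by $(p_0/(1-p_0))^{d(d+1)}\le C/M$. So the last wire costs $C\delta q$, and we continue by induction.
\end{proof}

Sources that are not paid are called \emph{free}. By the last two lemmas, the expected number of triples arising from diagrams with excess $a$, complexity at most $\kappa$, $j$ paid sources and at most $k$ free ones is at most
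\begin{equation}\label{eq:master}
(\log n)^{C\kappa}\,\delta^j\,q^{-k}\,(s^Cq)^a.
\end{equation}
The same bound holds conditionally on $F_0\subseteq Y^0$, if $F_0$ lies inside $V$ and the bodies avoid it.

\subsection{Good stages}
A \emph{clean system} consists of one or two sequences of faces, each $m$ blocks long, whose consecutive unions are cells, together with a proper pedigree in $Y^0$ for each side face. We require that the labels brought by the steps and by the pedigrees are all distinct and avoid the starting faces. Given a constant $K$, a stage $B$ is \emph{good} if
\begin{enumerate}[(G1)]
\item every chain in $B$ has at most $K$ junctions, and
\item every clean system has a block that is quiet in $B$ and has its bodies in $Y^0$.
\end{enumerate}

\begin{lemma}\label{lem:path}
Wvhp every good stage satisfies Theorem~\ref{thm:local}(a).
\end{lemma}

\begin{proof}
Given a system, let $V$ be the union of its starting faces and $\cH=\binom V{d+1}$. Its cells not inside $V$ form a diagram, with the hot outer side faces as free sources. By (G1) the complexity is $O(K)$. By~\eqref{eq:master}, for any fixed $b$, with probability $1-n^{-b}$ all such diagrams have excess $O(1)$.

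Then all but $O(1)$ cells of the system are births, are not junctions, and introduce no core label, either themselves or in the trees appended at their side faces. Each stretch of $\lfloor\ell/3\rfloor$ steps contains $m$ consecutive blocks of such cells. These form a clean system, and (G2) supplies a quiet block.

Because of its first wires, all labels in the set $U$ of an eligible block enter the paths within that block. A label that enters twice lies in $V\cup V^*$. This gives the disjointness.
\end{proof}

From now on we also work on the event of this lemma. It lets us trace hot faces back to paid sources.

\begin{lemma}\label{lem:extend}
Let $B$ be good and let $S_0\supseteq G$ have size $O(1)$. Let $\Sigma_0$ be a sequence of $O(r)$ cells, connected to $\cH$ as in a diagram, each with at most one outer facet outside $B\cup S_0$. By adding cells that derive its hot faces, $\Sigma_0$ extends to a diagram whose free sources lie in $S_0$ and whose loose faces are facets of $\Sigma_0$. The bodies used to pay can be made to avoid any given $O(r)$ faces.
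\end{lemma}

\begin{proof}
A \emph{backward step} goes from a hot face to another hot facet of the cell that derives it. Consider the wires traced by backward steps from exit to entrance that lie in $A_T$, are insulated in $B$ and have their body in $Y^0$. They are fresh. Every backward path is inside $A_T$ after $r+1$ steps, so by Lemma~\ref{lem:path} it contains such a wire within $2r$ steps. Call the wire \emph{usable} if none of its inner faces is a facet of $\Sigma_0$ or is one of the given faces. Each face is inner for at most $d+1$ of these wires, so only $O(r)$ are not usable.

Starting from the hot facets of $\Sigma_0$ in $B$, add deriving cells recursively. Stop at faces inside $V$, at $S_0$, at draws and at exits of usable wires; the last three kinds are the sources. Every face reached is within $2r$ backward steps of $\Sigma_0$ or of the exit of a wire that is not usable. By (G1), at most $(d+1)^K$ maximal backward paths of at most $2r$ steps leave a given face. So we add $O(r^2)$ cells.

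No cell of a usable wire is added, since by insulation the first one would have to derive its exit. Hence its inner faces do not appear in the completed diagram. If two such wires share a body face, they share a cell and continue together up to the first of their exits. So wires whose exits are distinct sources have disjoint bodies. Finally, the added cells create no loose faces.
\end{proof}

Call a stage \emph{almost good} if it is $A_0$ or the preceding stage is good. Lemma~\ref{lem:extend} applies to such a stage after we put its last face in $S_0$; for $A_0$ no extension is needed.

\begin{lemma}\label{lem:quiet}
Let $|V|\le s^2$. Let $F_0$ be a set of faces inside $V$, all but $O(r)$ of which lie in cells full in $\cl{F_0}$. Let $\cH_1,\dots,\cH_k$, with $k\asymp m$, be sets of at most $C$ faces inside $V$. Suppose that each face of $\cH_i$ has a label that occurs in no other $\cH_{i'}$. Outside an event of probability $n^{-\omega(1)}p_0^{|F_0|}$, if $F_0\subseteq Y^0$ then every almost good stage $B$ satisfies:
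\begin{enumerate}[(i)]
\item The faces of $B\setminus F_0$ inside $V$ that are not derived by a cell inside $V$ cover $O(\log n)$ labels. We call these labels \emph{exceptional}.
\item For at least $ck$ values of $i$, there are no $h\in\cH_i$ and $z\notin V$ such that $B$ contains $d$ facets of $h+z$ other than $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $F_0\subseteq Y^0$. The body of an insulated path meets no cold cell, so Lemma~\ref{lem:extend} lets the bodies avoid $F_0$.

(i) Wvhp fewer than $\log n$ other faces inside $V$ are in $Y^0$ or are drawn. So if (i) fails, there are $k'=\lceil\log n\rceil$ faces $h_i\subseteq V$, each with a label absent from the earlier ones, that are derived by cells $h_i+z_i$ with $z_i\notin V$. Extend these cells to a diagram over $(V,\{h_i\})$.

At most $|V^*|$ of them lie inside $V^*$. The others are roots of the birth forest, and at most $|V^*|$ of their trees introduce a core label. The own faces of each remaining tree lie in no other cells. If the tree has $v'$ cells, at most $v'-1$ of these faces are derived, so at least $dv'+1$ are in the base. Deleting these trees leaves a web of nonnegative excess. Thus $a\ge k'-2|V^*|$, so $a\ge ck'$. Summing~\eqref{eq:master} over the $s^{Ck'}$ choices of the $h_i$ gives $n^{-\omega(1)}$.

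(ii) For each $i$ that fails, choose a cell $h_i+z_i$ that shows it, and extend these cells to a diagram over $(V,\bigcup\cH_i)$. Its complexity is at most $Ck+|S|$. By~\eqref{eq:master}, wvhp $a+|S|\le k/\sqrt{\log n}$. So all but $o(k)$ of these cells are roots of birth trees with no core label and no source.

In such a tree every other birth derives the face at which it is attached. It is cold, since a hot one would lead to a source. So $d$ own faces of $h_i+z_i$ have proper pedigrees in $Y^0$ whose further labels are distinct and lie outside $V+z_i$. Let $\mathcal E_i$ be the increasing event that this happens for some $h\in\cH_i$ and $z\notin V$. Different trees have disjoint leaves, so the corresponding events occur disjointly.

By~\eqref{eq:crit}, the expected number of witnesses of $\mathcal E_i$ is at most $C$. Harris' inequality gives $\P(\mathcal E_i)\le1-c'$. By the BK inequality~\cite{BK}, the probability that increasing events occur disjointly is at most the product of their probabilities. So $(1-2c)k$ of the $\mathcal E_i$ occur disjointly with probability at most $\binom k{2ck}(1-c')^{(1-2c)k}$, which is $n^{-\omega(1)}$ for small $c$.
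\end{proof}

\begin{lemma}\label{lem:good}
For every $b$ there is a $K$ such that all stages are good with probability $1-O(n^{-b})$.
\end{lemma}

\begin{proof}
The first stage $B$ that is not good is almost good. We rule out both kinds of failure.

\emph{Failure of (G1).} Take a minimal chain with $K+1$ junctions, let $V$ be a hot facet of its first cell, and extend the chain to a diagram $\Sigma$. It has $O(K)$ loose faces. The incidence graph of its cells and hot faces is connected. It has at most $2|\Sigma|+|S|+1$ vertices and at least $2|\Sigma|+K+1$ edges, so its cycle rank exceeds $K-|S|$. Births create no cycles, so by Lemma~\ref{lem:core} the cycle rank is at most $(Ca)^{d+2}$. Thus $a+|S|\ge cK^{1/(d+2)}$. At most $|G|+1$ sources are free, so for large $K$ the sum of~\eqref{eq:master} over $V$, $a$ and $j$ is at most $n^{-b}$.

\emph{Failure of (G2).} Let $V$ and $F_0$ be the labels and the leaves of a clean system. By~\eqref{eq:crit}, the weights $p_0^{|F_0|}$ sum to at most $2M^2$. In this sum, independently, each step drops a uniformly chosen label and each side face has the trivial pedigree with probability at least $\frac12$. So the systems with fewer than $cm$ eligible blocks having their bodies in $F_0$ have total weight $n^{-\omega(1)}$.

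For any other system, discard the first such block, and apply Lemma~\ref{lem:quiet} to the mixed faces of the remaining ones. We get a block that satisfies (ii) and has no exceptional label in $U$. We claim that it is quiet.

Join two labels if they lie in a common cell of the system or of its pedigrees. As $d\ge2$, any $d+1$ facets of a cell cover all its pairs, so a derivation inside $V$ covers no new pair. Hence, in a face of $B$ inside $V$, every pair that meets $U$ is joined. The $(d+1)$-cliques inside $U$ are the faces of the wires, which gives (Q1).

Nothing else in the system is attached at inner faces of these wires, and the starting labels were dropped in the discarded block. So the neighbors in $U$ of a label $z\in V\setminus U$ lie in a single end of a single wire. But $d$ facets of $h+z$ that contain $z$ would join $z$ to all of $h$. This gives (Q2) for $z\in V$, and (ii) gives it for $z\notin V$.
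\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
Item (a) follows from Lemmas~\ref{lem:path} and~\ref{lem:good}. All counts below are at most $n^{O(1)}$, so we may assume that all stages are good.

For (b), consider $h$ such tuples. Let $V$ be the set of labels of $G$, and add all $hk$ faces $f_i$ to $G$. Take the chains that join the entries to $V$, drop their cells inside $V$, extend them to a diagram over $(V,\binom V{d+1})$, and mark the outer entries. Loose faces occur only at junctions and at ends of chains, so there are $O(1)$ of them. At most $hk$ sources are free. By~\eqref{eq:master}, the $h$-th moment of the number of tuples is at most $(\log n)^{O(1)}q^{-hk}$. Since $h$ is arbitrary, Markov's inequality and a union bound over $G$ give (b).

For (c), argue in the same way with $h=1$ and $V=u$. Put the ends of $w$ in $S_0$, mark them, and make all other bodies avoid the body of $w$. By insulation, no inner face of $w$ appears in the completed diagram. Given the ends, there are $O(1)$ choices of $w$, and its body contributes a further factor $p_0^{d(d+1)}=O(1/M)$ in Lemma~\ref{lem:paid}. This cancels the sum over $u$, and at most $k+2$ sources are free.

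For (d), fix $e,g$ and $m$ double wires from $e$ to $g$ with disjoint middle faces. Apply Lemma~\ref{lem:quiet} to their labels, with $F_0=\emptyset$ and their bodies as the $\cH_i$. Wvhp, $cm$ of them satisfy (ii) and have no exceptional middle label, so that no face of $A_T$ inside $V$ meets their middle.

We claim that these are addable if $e,g\notin A_T$. Otherwise, after the addition, some cell containing a body face has at least $d+1$ facets. By (ii) it lies inside $V$. Its facets through a middle label can only be body faces, so it has at least $d$ of these. It cannot have $d+1$, since it would then be a cell of the wires. So one facet is in $A_T$, and this facet avoids the middle. Each body face of the cell then has $d$ labels in $e$ or $d$ labels in $g$. Any two of them share such a label and together cover that facet. The facet is therefore $e$ or $g$, a contradiction.

By Markov's inequality, wvhp this conclusion holds for half of all choices of the $m$ double wires. Averaging over these choices gives (d). \qed

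\section{The critical regime}\label{sec:poly}

For a function $\Phi$ of a set of faces, and a uniformly random face $f$, define
\[
\Delta\Phi(A)=\Phi(\cT A)-\Phi(A),\qquad\nabla\Phi(A)=N\,\E_f[\Phi(A+f)-\Phi(A)].
\]
Let $X(A)=|\cT^\ell A|/N$ and $R=\Delta X$. Write $X_t=X(A_t)$, $R_t=R(A_t)$ and $R_t^*=\max_{j\le t}R_j$. For $t\ge1$, let $\gamma_t$ be the value of $\gamma$ at the last draw used in $A_t$. This section proves the main step of the paper.

\begin{theorem}\label{thm:poly}
There are a constant $J=J(d,\epsilon)$ and a random polynomial $P$ of degree at most $J$ such that whp, uniformly in $t\le T$,
\[
\gamma_t=P(X_t)+R_t+o\big(N^{-1/2}+R_t^*\big).
\]
\end{theorem}

\subsection{Local functionals}
A \emph{local functional} is obtained from $|A|/N$ by $O(1)$ applications of $\Delta$, $\nabla$ and $\Phi\mapsto\Phi\circ\cT^\ell$. It is a signed sum of $O(1)$ expressions
\begin{equation}\label{eq:form}
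\frac{q^k}N\sum_{\ff,g}\phi(A;\ff,g),\qquad\phi(A;\ff,g)=\sum_{I\subseteq[k]}(-1)^{k-|I|}\mathbf 1_{\{g\in A^I\}}.
\end{equation}
Here $A^I$ arises from $A$ in $O(\ell)$ rounds, with the faces $f_i$, $i\in I$, inserted at prescribed times. We estimate one such expression at a time, and call $\phi(A;\ff,g)$ its \emph{terms}.

\begin{observation}\label{obs:cone}
Compare two runs of $O(\ell)$ rounds from a superset of $A_0$, one of which receives some additional faces. Every face in the difference is near an additional face, through cells that are not full at the start of the smaller run. This remains true if $O(1)$ cold faces that lie in no cold cell are missing from the starting set.
\end{observation}

Indeed, a cell that derives a face of the difference has an earlier facet in the difference.

In particular, $\phi(A+u;\ff,g)=\phi(A;\ff,g)$ unless $u$ and all the $f_i$ are near $g$. By Theorem~\ref{thm:local}(b), wvhp every local functional satisfies
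\begin{equation}\label{eq:lip}
|\Phi(A+u)-\Phi(A)|\le L/N,\qquad|\Phi(A)|\le L,
\end{equation}
for all faces $u,f$ and all $A_0\subseteq A\subseteq\cT^{2\ell}(A_T+f)$. Each face infects at most $L$ others within $2\ell$ rounds. Also $|Q_t|=NR_{t-\ell}$ if the last $\ell$ steps were rounds. Hence
\begin{equation}\label{eq:RQ}
NR_t\le L|Q_t|,\qquad|Q_t|\le NR_t^*+L.
\end{equation}
All quantities below are at most $n^{O(1)}$, so events of probability $n^{-\omega(1)}$ can be ignored in expectations.

\subsection{The switching}
The next lemma says that the real infection changes a functional at the same rate, per infected face, as an infection started from a uniform face. Put $\eta_t=\delta^{1/4}(N^{-1/2}+R_t^*)$.

\begin{lemma}\label{lem:switch}
Let $\Phi$ be a local functional, $\Psi=\Phi\circ\cT^\ell$ and
\[
e_t=N\big(\Delta\Psi\cdot\nabla\Delta X-\Delta X\cdot\nabla\Delta\Psi\big)(A_t).
\]
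Whp $\sum_{j<t}e_j=O(N\eta_t)$ for all $t\le T$.
\end{lemma}

\begin{proof}
Fix $\rho\ge N^{-1/2}$. Let $T_\rho$ be the minimum of $T$ and the first time at which $|Q_t|>\rho N$. Since $e_t=0$ when $Q_t=\emptyset$, sums over $t$ run over the rounds $t<T_\rho$.

\smallskip
\emph{Step 1: pairs of paths.}
Let $f$ be an auxiliary uniform face and $B_i=\cT^i(A_t+f)$. Call $B_i\setminus B_{i-1}$ generation $i$. From a face $u$ of generation $\ell+1$, walk back to generation $1$. At each step choose uniformly a pair consisting of a cell that derives the current face in its round and a facet of that cell in the previous generation. This gives a path $\Pi$ ending at $u$; let $\nu(\Pi)$ be its probability. Call $\Pi$ \emph{red} if it starts in $Q_t$, and \emph{blue} otherwise.

Add generation $\ell+1$ to $B_\ell$ in lexicographic order, and let $h(u)$ be $N$ times the increment of $\Phi$ at $u$. Thus $|h(u)|\le L$. With $u,u'$ the last faces of $\Pi,\Pi'$, define
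\begin{equation}\label{eq:ehat}
\hat e_t=\E_f\sum_{\Pi\text{ red}}\ \sum_{\Pi'\text{ blue}}\nu(\Pi)\nu(\Pi')\big(h(u)-h(u')\big).
\end{equation}
There are at most $L|Q_t|$ red endpoints, and at most $L$ blue ones since these are near $f$. So the total weight of the pairs, over all $t$, is at most $L\delta N$.

Let $H_{\rm red}$ and $Z_{\rm red}$ be the sums of $\nu h$ and of $\nu$ over red paths. The corresponding sums over all paths are $H'=N\Delta\Psi(A_t+f)$ and $Z'=N\Delta X(A_t+f)$. With $H=N\Delta\Psi(A_t)$ and $Z=N\Delta X(A_t)$, we have
\[
\hat e_t=\E_f[H_{\rm red}Z'-Z_{\rm red}H'],\qquad e_t=\E_f[HZ'-ZH'].
\]
Expand $H_{\rm red}$ and $H$ by~\eqref{eq:form}. A triple $(u,\ff,g)$ contributes differently to the two only if $u,\ff,g$ and $f$ are all near some face of $Q_t$. By Theorem~\ref{thm:local}(b),
\[
\E_f|H_{\rm red}-H|\le|Q_t|\cdot q^k\cdot Lq^{-k-1}/M=L|Q_t|/N,
\]
and the same holds for $Z$. Hence $\sum_t|e_t-\hat e_t|\le L\sum_t|Q_t|^2/N\le L\delta\rho N$. If $\Pi$ and $\Pi'$ meet then $f$ is near $u$, so such pairs have total weight at most $L\delta$. We discard them.

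\smallskip
\emph{Step 2: an involution.}
In the system $(\Pi,\Pi')$, take the first block that is quiet in $B_{\ell+1}$ and whose label set $U$ is disjoint from those of all other eligible blocks. By Theorem~\ref{thm:local}(a), wvhp it exists and lies in the first third. Let its wires have labels $(z_i)$ and $(z'_i)$. Let $\pi$ act on the mixed faces of this block by exchanging $z_i$ with $z'_i$ for all $i\ge d+2$, and let it fix all other faces. Apply $\pi$ to $Y^0$, to the draws and to $f$. This preserves probabilities. We mark the new quantities with a tilde.

Quietness is preserved by $\pi$, with the two crossed wires in place of the original ones. So mixed faces take part in infections only through the wires. The two entrances are infected in the same round, and so are the two exits. Induction on time gives
\[
\tilde A_j=\pi A_j\quad(j\le t),\qquad\tilde B_i=\pi B_i\quad(i\le\ell+1).
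\]
In particular, $Q_0,\dots,Q_t$ and the event $\{t<T_\rho\}$ do not change.

The paths exchange their tails: the red one now ends at $u'$ and the blue one at $u$. The product of their probabilities is unchanged. The label sets of all eligible blocks are unchanged too. The quietness of any other eligible block depends only on faces that meet its label set, and $\pi$ fixes these. So the same block is selected again, and we have a weight-preserving involution.

\smallskip
\emph{Step 3: the effect on the past.}
We claim that
\begin{equation}\label{eq:past}
\sum_{j\le t}|e_j-\tilde e_j|\le L.
\end{equation}
The sets $A_j$ and $\tilde A_j$ agree once the bodies are removed. By Observation~\ref{obs:cone} and Theorem~\ref{thm:local}(b), applied to both configurations, only $Lq^{-k}$ terms of a local functional ever differ. Each term is a sum of $2^k$ monotone indicators, so its total variation in $j$ is $O(1)$. Thus the changes in $N\Delta\Psi(A_j)$ and in $N\Delta X(A_j)$ sum to at most $L$. The factors $\nabla\Delta\Psi$ and $\nabla\Delta X$ change by at most $L/N$, and they multiply quantities whose absolute values sum to at most $L\delta N$. This proves~\eqref{eq:past}.

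\smallskip
\emph{Step 4: the effect on the endpoints.}
We claim that the expected total of $|h(u)-\tilde h(u)|+|h(u')-\tilde h(u')|$, over all $t$ and with the weights of~\eqref{eq:ehat}, is at most $Lq^{-2}$. Define $h^-$ like $h$, but with the mixed faces of the switched block removed. It is invariant under the involution, so it suffices to bound $|h-h^-|$.

Suppose that a term $(\ff,g)$ contributes to $h-h^-$ at one of the endpoints. By Observation~\ref{obs:cone}, this endpoint, the faces $\ff$ and a removed face are all near $g$ in $B(\ff+f)$. The chains involved use no cell full in $B_\ell$, apart from those of the switched wires.

The terms for which $f$ is near $u$ contribute at most $L\delta$ in total, as in Step 1. For the other terms, the removed face belongs to the path of the endpoint itself. By Theorem~\ref{thm:local}(a), the middle third of that path contains a wire $w$ that is insulated in $B(\ff+f)$ and has its body in $Y^0$. Its exit is joined to the endpoint along the path. Its entrance is joined to the endpoint through the removed face and $g$. So we have a tuple as in Theorem~\ref{thm:local}(c). There are two cases.
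\begin{itemize}
\item The endpoint is $u$. Since $f$ is not near $u$, the tuple is present in $B(\ff)$, and $u\in\cT^{\ell+1}A_t\setminus\cT^\ell A_t$ determines $t$. The expected contribution is at most $Lq^k\cdot Lq^{-k-2}$.
\item The endpoint is $u'$. Apply (c) to the $k+1$ faces $(\ff,f)$. There are at most $L\delta N$ choices of $(t,u)$, so the expected contribution is at most $L\delta N\cdot(q^k/M)\cdot Lq^{-k-3}$.
\end{itemize}
Both bounds are at most $Lq^{-2}$, as claimed.

\smallskip
\emph{Step 5: concentration.}
Let $S_t=\sum_{j\le t}e_j$ and $b=\delta^{1/4}\rho N$. Define
\[
\psi(y)=\frac{y^2}{b^2+y^2},\qquad\chi_t=\min\Big\{1,\big(2-\max_{j<t}|S_j|/b\big)_+\Big\},\qquad\varphi_t=\chi_t\int_0^1\psi'(S_{t-1}+ye_t)\,dy.
\]
The sequence $\chi_t$ is nonincreasing, and $\chi_{t+1}<\chi_t$ only if $|S_t|>b$. Summation by parts gives
\[
\sum_t\varphi_te_t=\sum_t\chi_t\big(\psi(S_t)-\psi(S_{t-1})\big)\ge\tfrac12\,\mathbf 1_{\{\max_t|S_t|\ge2b\}}.
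\]
We have $|\varphi_t|\le1/b$, and $|\varphi_t-\tilde\varphi_t|\le L/b^2$ by~\eqref{eq:past}. Replace $e_t$ by $\hat e_t$, and average each summand $\varphi_t(h(u)-h(u'))$ with its image $\tilde\varphi_t(\tilde h(u')-\tilde h(u))$. Steps 1--4 yield
\[
\P\big(\max_t|S_t|\ge2b\big)\le\frac{L\delta N}{b^2}+\frac{L(q^{-2}+\delta\rho N)}b\le L\delta^{1/2},
\]
where we used $q^{-2}=O(n^{-1/4}\sqrt N)$. Take a union bound over the $O(\log n)$ values $\rho=2^iN^{-1/2}\le1$, and use~\eqref{eq:RQ}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}
In this proof $\mathrm d$ denotes the increment in one step of the process. For two sequences of increments we write $\equiv$ if, for all $t\le T$, their sums up to time $t$ differ by at most $L\eta_t$. Since $\eta_t$ is nondecreasing, summation by parts lets us multiply such a relation by any sequence whose supremum and total variation are at most $L$.

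By~\eqref{eq:lip} and~\eqref{eq:RQ}, a local functional has total variation at most $L\delta$ along the process. Its increments before time $t$ are at most $L(R_t^*+1/N)$. So a product of two such increments is $\equiv0$.

Let $\mathcal F$ be the class of functionals $\Phi\circ\cT^\ell$ with $\Phi$ local. It contains $X$ and $R$. With each $\Psi$ it contains
\[
\Psi^{(1)}=(\nabla\Psi)\circ\cT^\ell,\qquad\Psi^{(2)}=(\nabla\Delta\Psi)\circ\cT^\ell.
\]
At $A_t$ these differ from $\nabla\Psi$ and $\nabla\Delta\Psi$ by at most $L|Q_t|/N$. At $A_0$ we have $X^{(2)}=R^{(1)}=b_{\ell+1}$ and $R^{(2)}=b_{\ell+2}-b_{\ell+1}$. By Lemma~\ref{lem:sub}(iii), whp the whole process satisfies
\[
X^{(2)}=1+o(1),\qquad\Lambda:=X^{(2)}R^{(1)}-X^{(1)}R^{(2)}=1+o(1).
\]

Let $Ny_t$ be the number of draws used by time $t$, and let $\mathrm d\mu=R/X^{(2)}$, which vanishes on draws. For each $\Psi\in\mathcal F$, whp
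\[
\mathrm d\Psi\equiv\Psi^{(1)}\,\mathrm dy+\Psi^{(2)}\,\mathrm d\mu.
\]
On rounds this is Lemma~\ref{lem:switch}. On draws the difference is a martingale with $O(\delta N)$ increments of size at most $L/N$, and Doob's inequality applies.

Taking $\Psi=X$ and $\Psi=R$, and solving, we get
\begin{equation}\label{eq:dy}
\mathrm dy\equiv\frac{X^{(2)}\,\mathrm dR-R^{(2)}\,\mathrm dX}\Lambda,\qquad\mathrm d\mu\equiv\frac{R^{(1)}\,\mathrm dX-X^{(1)}\,\mathrm dR}\Lambda.
\end{equation}
Let $\mathcal A$ be the algebra generated by $\mathcal F$ and $1/\Lambda$. By the product and quotient rules, every $\Theta\in\mathcal A$ satisfies $\mathrm d\Theta\equiv\Theta_X\,\mathrm dX+\Theta_R\,\mathrm dR$ for some $\Theta_X,\Theta_R\in\mathcal A$. Summation by parts shows that $\Theta_R\,\mathrm dR\equiv\Theta_R(A_0)\,\mathrm dR$.

We claim that for each fixed $j$ and $\Theta$, whp for all $t\le T$,
\[
\Theta(A_t)=P_{\Theta,j}(X_t-X_0)+\Theta_R(A_0)R_t+O(L\delta^{j+1}+L\eta_t),
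\]
where $P_{\Theta,j}$ has degree at most $j$ and coefficients bounded by $L$. For $j=0$ this is the bound on the total variation. For the induction step, substitute the claim for $\Theta_X$ into $\sum\Theta_X\,\mathrm dX$. Since $\sum|\mathrm dX|\le L\delta$, the errors gain a factor $L\delta$, and $R\,\mathrm dX\equiv0$. Since $(\mathrm dX)^2\equiv0$, the sum of the polynomial part may be replaced by its integral.

Choose $j$ with $\delta^j\le1/N$, and integrate~\eqref{eq:dy} in the same way. This gives
\[
y_t=P_0(X_t-X_0)+(1+o(1))R_t+O(L\eta_t),
\]
where $P_0$ has bounded degree, coefficients bounded by $L$, and $P_0(0)=0$. Finally, the Poisson clock satisfies, whp and uniformly in $t$,
\[
\gamma_t=\gamma_0+(q^{-1}-\gamma_0)(1-e^{-qy_t})+O(\eta_0).
\]
Substitute the formula for $y_t$, and expand in $X_t-X_0=O(L\delta)$ to a bounded order. \qed

\section{The supercritical regime}\label{sec:super}

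We now show that once many faces are infected in a single round, no further draw is needed. Let $\gamma'=\gamma_c-\sqrt q$.

\begin{theorem}\label{thm:super}
Whp, if $|Q_T|\ge\delta^3N$ and $\gamma_T>\gamma'$, then $A_T$ percolates.
\end{theorem}

We use the supercritical estimate of Lubetzky and Peled in the following form.

\begin{fact}[{\cite[proof of Theorem 4.2]{LP}}]\label{fact:LP}
Let $v\equiv1\pmod{d+1}$ with $v\asymp n^{1/(9(d+1)^2)}$, and let $p=(1+\beta)\gamma_cq$ with $\beta\ge(\log^2n)/v$. A given face has a proper pedigree of size $v$ in $\cY_d(n,p)$ with probability at least $1-\exp(-v^6)$.
\end{fact}

The statement in~\cite{LP} takes $\beta\asymp v^{-1/2}$. The size of $\beta$ enters its proof in two places: the first moment, and Case (i) of the second moment. Both need only that $(1+\beta)^v$ exceeds every power of $n$, which holds here.

We also use the bound of Addario-Berry, Devroye and Janson~\cite{ADJ}: a uniform $(d+1)$-ary tree with $v$ internal nodes has height at least $h$ with probability at most $Ce^{-ch^2/v}$.

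\begin{proof}[Proof of Theorem~\ref{thm:super}]
We resample $Y^0$ so that the infection reaches an independent random set of faces. Keep the draws fixed. On the event in the theorem, run the following continuous-time Markov chain on $Y^0$. It has two moves for each double wire with entrance in $Q_T$.
\begin{itemize}
\item If the double wire is addable, add its body at rate $(p_0/(1-p_0))^{2d(d+1)}$.
\item If its body lies in $Y^0$, and all body faces are idle in $A_T$ and are not drawn before $T$, delete the body at rate $1$.
\end{itemize}
A move changes $A_0,\dots,A_T$ only by the body. It therefore preserves $T$, $Q_T$ and $\gamma_T$. The two moves are inverse to each other and satisfy detailed balance, so the law of $Y^0$ is preserved. The total rate is $n^{O(1)}$, so whp items (b) and (d) of Theorem~\ref{thm:local} hold throughout a unit of time.

Only $O(n^d)=o(|Q_T|)$ faces meet a given face. By (d), double wires to each $g\notin A_T$ are added at total rate at least $c\delta^3q$. We may thus give every face $g$ an independent Poisson clock of rate $c\delta^3q$, such that a double wire to $g$ is added whenever it rings and $g\notin A_T$. Other clocks supply the remaining additions and the deletions.

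Take $v$ as in Fact~\ref{fact:LP}. Let $S$ be the set of faces whose clocks ring by time $\theta$, and let $Y'$ be $Y_{\gamma'}$ in the initial configuration. These sets are independent. Choose $\theta\le L/(v\delta^3)$ so that $Y'\cup S$ has density $(1+2(\log^2n)/v)\gamma_cq$.

Apply Fact~\ref{fact:LP} after deleting any $O(v\log n)$ labels, and take a union bound. Whp every face has $\lceil\log n\rceil$ proper pedigrees of size $v$ in $Y'\cup S$ whose labels outside the root are disjoint. Select them as a function of $(Y',S)$.

The expected total number of proper pedigrees of size $v$ in $Y'\cup S$ is $e^{O(\log^2n)}$. By the height bound and a binomial tail bound, whp each has height at most $\sqrt v\log^2n$ and at most $\log^3n$ leaves outside $Y'$. So all but $L\sqrt v$ of its leaves lie in cells full in $\cl{Y'}$. Since $\gamma_T>\gamma'$, we have $\cl{Y'}\subseteq A_T$. These leaves are therefore never idle and never deleted.

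Call a selected pedigree \emph{damaged} if the chain deletes one of its other leaves, or a face of a body added by the clock of one of its leaves. If it is not damaged by time $\theta$, then in the final configuration each leaf is in $A_T$ or is the exit of an intact double wire from $Q_T$. Its root then lies in $\cl{A_T}$.

The cells of a deletable double wire are hot, and become full within $2d+3$ rounds. By (b), each face lies in at most $L$ deletable bodies. So the pedigrees of a given root are damaged at total rate at most $L\sqrt v$, and one deletion damages $O(1)$ of them. Since $L\sqrt v\,\theta\le n^{-c}$, the probability that all are damaged is $n^{-\omega(1)}$. A union bound over roots shows that the final configuration percolates whp. It has the original law, so the theorem follows.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Identifying the polynomial}
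We may assume that $J\ge d+1$. Take $J+1$ equally spaced points $\gamma^{(0)},\dots,\gamma^{(J)}$ spanning $[\gamma_0,\gamma_c-\delta^2]$. The points $x(\gamma^{(i)})$ are within $O(\delta)$ of $x_c$, and their mutual distances are of order $\delta$. Let $\bar P_z$ be the polynomial of degree at most $J$ with
\[
\bar P_z\big(\xi_\delta(\gamma^{(i)},z)\big)=\gamma^{(i)}\qquad(0\le i\le J).
\]
Let $|z|\le s^{-C'}$ for a large $C'=C'(d)$. By Theorem~\ref{thm:sub} and Lagrange interpolation, $\bar P_z-\Gamma=O(s^C|z|+e^{-c/\delta})$ on any disc of radius $O(\delta)$ around $x_c$. By Rouch\'e's theorem, $\bar P_z$ has exactly one critical point there. Its critical value $\gamma_*(z,\delta)$ is a bounded analytic function of $z$, and $\gamma_*(q,\delta)=\gamma_c+O(s^Cq)$.

By Lemma~\ref{lem:sub}(ii), whp each draw before $\gamma_c-\delta^2$ infects at most $\sqrt N$ faces. So the process passes through all the sets $\cl{Y_{\gamma^{(i)}}}$ before time $T$, with $R^*_t\le N^{-1/2}$. At the points $|\cl{Y_{\gamma^{(i)}}}|/N$, Theorem~\ref{thm:poly} gives $P=\gamma^{(i)}+o(N^{-1/2})$. At the same points, Theorem~\ref{thm:sub} and $\Gamma'(x(\gamma))x'(\gamma)=1$ give $\bar P_q=\gamma^{(i)}+(W+o_{\P}(1))/\sqrt N$. Interpolating,
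\[
P=\bar P_q-(W+o_{\P}(1))/\sqrt N
\]
uniformly on the disc. We choose its radius so that it contains every $X_t$, $t\le T$. Whp $P$ is then strictly concave on the real diameter. It attains its maximum at a point $\hat x=x_c+o(\delta)$, and the maximum is
\begin{equation}\label{eq:max}
\hat\gamma=\gamma_*(q,\delta)-(W+o_{\P}(1))/\sqrt N.
\end{equation}

\subsection{The jump}
By Theorem~\ref{thm:poly}, there is a $\zeta$ with $N^{-2/3}\le\zeta=o(N^{-1/2})$ such that whp
\begin{equation}\label{eq:traj}
|\gamma_t-P(X_t)-R_t|\le\zeta+R_t^*/10\quad(t\le T),
\end{equation}
and consecutive values of $\gamma_t$ differ by at most $\zeta$. Both $\gamma_t$ and $X_t$ are nondecreasing. Call $t$ \emph{closed} if $Q_t=\emptyset$.

Suppose that there is a first time $t_1\le T$ with $R_{t_1}\ge10\zeta$, and let $t_0$ be the last closed time before it. By~\eqref{eq:traj}, $P(X_{t_0})\ge\gamma_{t_0}-2\zeta$ and $P(X_{t_1})\le\gamma_{t_0}-7\zeta$. So $X_{t_1}>\hat x$, and $\gamma_t-P(X_t)$ is nondecreasing from $t_1$ on. It is then at least $0.9R_t^*-\zeta$, which by~\eqref{eq:traj} rules out a later closed time.

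Whether or not $t_1$ exists, it follows that $\gamma_t\le\hat\gamma+2\zeta$ at all closed times. In particular only $O(\delta^2N)$ draws are used. Before $t_1$, the steps of $X_t$ are at most $10\zeta$. So if $X_t$ crosses $\hat x$, then~\eqref{eq:traj} at the last time before the crossing gives $\gamma_T\ge\hat\gamma-3\zeta$.

If $|Q_T|<\delta^3N$, the definition of $T$ forces $X_T\ge x_c+\delta$. Then $\gamma_T-P(X_T)\ge c\delta^2$, so $R_T^*\ge c\delta^2$, which contradicts~\eqref{eq:RQ}. Hence $|Q_T|\ge\delta^3N$. By~\eqref{eq:RQ} the time $t_1$ exists, and $\gamma_T=\hat\gamma+O(\zeta)>\gamma'$.

By Theorem~\ref{thm:super}, the single draw made at time $t_0$ causes percolation. Just before it, the closure is $A_{t_0}$, which has $(x_c+O(\delta))N$ faces. This proves the first claim of Theorem~\ref{thm:2}. By~\eqref{eq:max}, the value $\gamma^\dagger$ at which $Y_\gamma$ first percolates satisfies
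\begin{equation}\label{eq:clt}
\sqrt N\,\big(\gamma^\dagger-\gamma_*(q,\delta)\big)\Longrightarrow\cN(0,x_c).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:1}}
Let $D=d(d+1)/2$, so that $N^{-1/2}\asymp q^{D-1/2}$. By Cauchy's estimates, for small $\epsilon$,
\[
\gamma_*(q,\delta)=\sum_{j=1}^Dc_j(\delta)\,q^{j-1}+o(N^{-1/2}),
\]
where $c_j(\delta)$ does not depend on $n$. Now~\eqref{eq:clt} holds for every sequence $\delta\asymp n^{-\epsilon}$, while $\gamma^\dagger$ does not depend on $\delta$. Therefore
\[
\sum_{j=1}^D\big(c_j(\delta)-c_j(\delta/2)\big)q^{j-1}=o(q^{D-1/2}),
\]
uniformly for $\delta n^\epsilon$ in compact subsets of $(0,\infty)$. For a given $\delta$, use this with the $D$ values $n=i\lceil\delta^{-1/\epsilon}\rceil$, $1\le i\le D$. Inverting the Vandermonde system gives
\[
c_j(\delta)-c_j(\delta/2)=o\big(\delta^{(D-j+1/2)/(d\epsilon)}\big).
\]
So $c_j(2^{-i})$ converges to a limit $c_j$ as $i\to\infty$, with an error of the same order. Choosing $\delta\asymp n^{-\epsilon}$ to be a power of $2$, we get $\gamma_*(q,\delta)=p_c/q+o(N^{-1/2})$. Clearly $c_1=\gamma_c$, and $c_2$ is computed in the appendix.

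Since $q\sqrt{x_c/N}=\sigma_n$, equation~\eqref{eq:clt} becomes
\begin{equation}\label{eq:final}
(q\gamma^\dagger-p_c)/\sigma_n\Longrightarrow\cN(0,1).
\end{equation}
This is the claim about percolation. Whp a complex in the process that does not percolate has a closure with $o(M)$ faces. By symmetry, $\P(\bo\in\cl Y)$ differs from the probability of percolation by $o(1)$. \qed

\subsection{Proofs of Theorem~\ref{thm:2} and Corollary~\ref{cor:3}}
It remains to prove the central limit theorem for $\tau$. The variable $q\gamma^\dagger$ is the $\tau$-th order statistic of $M$ uniform variables, and these order statistics are independent of $\tau$. Also $\tau/(Mp_c)\to1$ in probability. So, conditionally on $\tau$, the variable $(Mq\gamma^\dagger-\tau)/\sqrt N$ is asymptotically $\cN(0,\gamma_c)$. Dividing characteristic functions in~\eqref{eq:final} gives
\[
(\tau-Mp_c)/\sqrt N\Longrightarrow\cN(0,x_c-\gamma_c).
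\]
As $x_c-\gamma_c=\gamma_c/d$, Theorem~\ref{thm:2} follows.

For the corollary, note that $\sigma_n/p_c\asymp N^{-1/2}=o(1/n)$. Delete each face independently with a suitable probability $o(1/n)$, so that the density falls below $p_c-\omega(\sigma_n)$. Whp no contraction of $\bo$ remains. A triangulation with distinct labels has at most $dn$ faces, and would survive the deletion whp. So whp there was none.

Next, $p_c(n-1)-p_c(n)\sim p_c/(dn)$, so $p\le p_c(n-1)-\omega(\sigma_{n-1})$. By Theorem~\ref{thm:1} on $n-1$ vertices, the probability that some contraction of $\bo$ avoids a given label is $o(1)$. By Markov's inequality, whp all but $o(n)$ labels appear in every contraction. \qed

\appendix
\section{The second coefficient}

We prove~\eqref{eq:c2} by showing that, with $x=x(\gamma)$,
\begin{equation}\label{eq:beta}
\partial_z\xi_\delta(\gamma,0)=x'(\gamma)\beta(x)+O(e^{-c/\delta}),\qquad\beta(x)=-\frac{x^2-\Gamma(x)^2}2+3\cdot\mathbf 1_{\{d=2\}}\sum_{k\ge4}kx^{2k}.
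\end{equation}
Granting this, differentiate the definition of $\bar P_z$ at $z=0$. Up to exponentially small errors, $\partial_z\bar P_0$ interpolates $-\beta$ at the nodes. Since $\beta$ is analytic at $x_c$, we get $c_2=-\beta(x_c)$. Now~\eqref{eq:c2} follows from $x_c=\gamma_c(d+1)/d$ and $3\sum_{k\ge4}k3^{-k}=\frac14$.

The left side of~\eqref{eq:beta} collects the inclusion--exclusion terms of excess $1$. Their total is the same if we distinguish pedigrees by their cells as well as their leaves, which we now do. Removing the bound on the size costs $O(e^{-c/\delta})$.

\emph{All cells are births.} The union is then a tree in which exactly one face is obtained in two ways. It is either both a leaf and derived by a cell, or derived by two cells. These cases contribute
\[
-\gamma x^{d+1}-x^{2d+2}/2=-(x^2-\gamma^2)/2.
\]
The part of the tree between this face and the root contributes the factor $x'(\gamma)$.

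\emph{Some cell is not a birth.} The first such cell has a new pair of labels. Its $d$ facets through that pair raise the rank in Lemma~\ref{lem:core} by at least $d-1$. So $d=2$. There is then exactly one extra pair $uz$, and the leaves have linearly independent boundaries.

This cell, say $\{u,z,y_1,y_2\}$, closes a ring of $k\ge3$ cells around the pair $y_1y_2$. Any further cell that is not a birth requires a third common neighbor of $u$ and $z$ among the older labels. In that case $k=3$, and all these cells lie within five labels. So the union has a \emph{kernel}, which is a ring, or four or five cells on five labels.

Let $F_0$ be the set of kernel faces that are leaves or are derived outside the kernel. By independence, each has a single proper pedigree there, of weight $x$. One more kernel face $g$ is joined to the root by a tree, of weight $x'(\gamma)$. The set $F_0$ infects the whole kernel, and has $2k$ faces for a ring and $6$ faces on five labels. For a kernel $\Sigma$, the inclusion--exclusion coefficient is
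\[
\sum_{\Sigma'\subseteq\Sigma}(-1)^{|\Sigma\setminus\Sigma'|}\,\mathbf 1_{\{F_0\text{ infects }g\text{ using }\Sigma'\}}.
\]

For a ring, this is $1$ if $g$ needs all $k$ cells, and $0$ otherwise. There are $2k$ choices of $g$, namely the faces not containing $y_1y_2$. For each there are $k$ choices of $F_0$, according to its one face that contains $y_1y_2$. There are $(1+o(1))\frac3{2k}n^{k-1}M$ rings, so they contribute $3kx^{2k}$.

On five labels, pass to complements, so that cells and faces become the vertices and edges of $K_5$. The complement of $F_0$ is one of the $125$ spanning trees. For four cells, the coefficient is $1$ when the omitted vertex is a leaf of the tree and $g$ is its edge, and $0$ otherwise. This gives $5\cdot64=320$. For five cells, each edge of the tree has coefficient $-1$, which gives $-500$. There are $(1+o(1))n^2M/20$ sets of five labels, so these kernels contribute $-9x^6$. This cancels the rings with $k=3$, and proves~\eqref{eq:beta}.

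\end{document}
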